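\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathcal{N}}
\begin{document}

\title{Arnold diffusion of two 1/2 spin qubits moving in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Control of a qubit in a cavity requires knowing how far its state can be displaced by its own motion. For two interacting spins in a standing wave, numerical integration has indicated that this motion is chaotic even at zero detuning.

In this work the chaos is proved, and a much stronger instability is found. The quasi-classical equations have positive topological entropy for every recoil frequency and every nonzero spin coupling, at most energies in an explicit range, once the field is strong enough. When the spins and the field are treated quantum mechanically, the system shows Arnold diffusion over its whole energy shell. An arbitrarily small initial momentum of the center of mass can make the Bloch vectors of the photon-number sectors pass, within a given tolerance, through any prescribed infinite sequence of configurations of the same energy. Meanwhile the atoms perform any prescribed walk along the standing wave. The estimates do not depend on the number of sectors. They apply to strong coherent fields and do not require the spin coupling to be small.
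\end{abstract}

\maketitle

\section{Introduction}

In cavity quantum electrodynamics (CQED) a few atoms exchange energy with one mode of a resonator faster than either loses it to the environment \cite{Raimond,Mabuchi}. Such systems are used both to test quantum dynamics and to process quantum information. The coupling to a standing wave depends on the position of the atoms, and the atoms recoil when they absorb or emit. Their internal state and their motion therefore form a single nonlinear system.

For one atom this system is integrable at zero detuning. At nonzero detuning chaos was found in \cite{PEZ} from Lyapunov exponents and from a Melnikov estimate for an approximate pendulum equation. In \cite{PUA} the field was quantized, and chaotic walking was studied numerically for Fock and coherent states. In \cite{AP} the jumps of the atomic dipole at the nodes of the wave were calculated and modeled by a map with random phases. Nonintegrability has been proved for a different model, with atoms at rest and counter-rotating terms \cite{MS}.

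Chotorlishvili and Toklikishvili \cite{CT} considered two interacting spins and observed that chaos persists at zero detuning. Their evidence was a numerical solution of the quasi-classical equations for one set of parameters. They then replaced the coordinate by a random process, obtained a mixed state by averaging, and concluded that chaos obstructs control of the qubits. The same replacement is used in later work \cite{Ch,MCS,CTWB}. It leaves two questions open: whether the chaos can be proved, and which quantum states the deterministic dynamics can actually reach.

The aim of this work is to answer both questions in a range of strong fields. The answer to the second, which is our main result, is that essentially all configurations allowed by the conservation laws are reached. The mechanism is that of Arnold \cite{Arnold}. It has been developed into a general geometric theory \cite{GLS}, established for generic analytic perturbations \cite{DZ,Generic}, and realized in infinite lattices with suitably chosen couplings \cite{GG}. These results do not settle the present problem, in which the interaction is given, its constant is fixed, and both the frequencies and the number of active degrees of freedom grow with the field. We combine a uniform estimate of a Melnikov integral \cite{Melnikov} with a shooting argument of the kind used for the forced pendulum in \cite{HM,Furi}.

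The first part of the work treats the quasi-classical equations and contains the estimates needed later. In the second part the spins and the field are quantum, and only the center of mass is classical.

\section{Nonlinear Resonance and Diffusion of the Quantum State}

The Hamiltonian of \cite{CT} is, with $\hbar=1$,
\begin{multline}
\hat H=\frac{\hat p^2}{2m}+\omega_0(\hat S_1^z+\hat S_2^z)+\omega_f\hat b^+\hat b
+\Omega(\hat S_1^+\hat S_2^-+\hat S_1^-\hat S_2^+)\\
-g_0\cos(k_f\hat x)\big[(\hat S_1^++\hat S_2^+)\hat b+(\hat S_1^-+\hat S_2^-)\hat b^+\big].
\end{multline}
We put $\omega_f=\omega_0$, pass to the rotating frame, and measure time, position and momentum in units of $1/g_0$, $1/k_f$ and $k_f$. The Hamiltonian becomes $\alpha p^2/2+\hat V(x)$, where $\alpha=k_f^2/(mg_0)$, $\beta=\Omega/g_0$ and
\be\label{V}
\hat V(x)=\beta(\hat S_1^+\hat S_2^-+\hat S_1^-\hat S_2^+)
-\cos x\,\big[(\hat S_1^++\hat S_2^+)\hat b+(\hat S_1^-+\hat S_2^-)\hat b^+\big].
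\ee
Throughout, $\alpha>0$, $\beta\ne0$ and
$$q=1+\cos x .$$
The points $x=\pi\pmod{2\pi}$ will be the tops of the optical potential, and the points $x=0\pmod{2\pi}$ its bottoms. A motion from the neighborhood of one top to that of an adjacent top is called a \emph{passage}. Its direction is $e=\pm1$.

\bigskip
\noindent\textbf{I.} Put $u_j=\langle\hat S_j^-\rangle$, $z_j=\langle\hat S_j^z\rangle$, $b=\langle\hat b\rangle$. Factorizing the averages in the Heisenberg equations gives
\be\label{qc}
\begin{gathered}
\dot x=\alpha p,\qquad \dot p=-2\sin x\,\Re[(u_1+u_2)\bar b],\qquad \dot b=i(u_1+u_2)\cos x,\\
\dot u_1=2iz_1(\beta u_2-b\cos x),\qquad
\dot z_1=2\cos x\,\Im(u_1\bar b)+2\beta\Im(\bar u_1u_2),
\end{gathered}
\ee
and the same equations with $1\leftrightarrow2$. This is the set (8) of \cite{CT} at zero detuning, with two misprints removed. It conserves the spin lengths $|u_j|^2+z_j^2=S^2$, the number of excitations $N=|b|^2+z_1+z_2$, and the energy
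$$E=\alpha p^2/2+2\beta\Re(u_1\bar u_2)-2\cos x\,\Re[(u_1+u_2)\bar b].$$

Consider the invariant set $u_1=u_2=u$, $z_1=z_2=z$, and introduce
$$v=u\bar b,\quad U=4\Re v,\quad F=U+2\beta|u|^2,\quad \chi=z+\frac{i\Im v}{\sqrt N},\quad\zeta=-\chi^2,\quad\nu=4\sqrt N .$$
From (\ref{qc}),
$$\dot z=2\cos x\,\Im v,\qquad \dot v=2i\beta zv-2i\cos x\,(z|b|^2+|u|^2).$$
Hence $\dot F=-8\beta qz\Im v$. Since $|b|^2=N-2z$, we also have $\dot\chi=2i\sqrt N(1-q)\chi+O(|\beta|+N^{-1/2})$. For large $N$ this gives
\be\label{one}
\dot F=\beta\nu q\Im\zeta,\qquad \dot\zeta=i\nu(1-q)\zeta+O(|\beta|),\qquad
|\zeta|=S^2-\frac{U^2}{\nu^2}+O(1/N).
\ee

The quantum problem will have the same structure with many variables $\zeta_n$, so we carry out the estimates for both at once. Suppose that for some constant $K\ge2$ and weights $w_n>0$,
\begin{gather}
\ddot x=-\alpha U\sin x,\qquad E=\frac{\dot x^2}{2\alpha}+F-qU=\text{const},\qquad |U-F|\le K|\beta|,\label{P1}\\
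\dot F=\beta q\sum_nw_n\Im\zeta_n,\qquad
|\dot\zeta_n-i\nu_n(1-q)\zeta_n|\le K|\beta|,\qquad|\zeta_n|\le K.\label{P2}
\end{gather}
Fix a frequency $\nu$ and an energy $E_0>0$, consider orbits with $|E-E_0|\le|\beta|$, and put
$$\omega=\sqrt{\alpha E_0},\quad\kappa=\frac\nu\omega,\quad\kappa_n=\frac{\nu_n}\omega,\quad
\eta=\frac{|\beta|}\omega,\quad a=\frac{\eta}{\sqrt\kappa},\quad D=E-F .$$
The number $a$ will be the size of the kick received in one passage. The variable $D$ is the energy of the center of mass counted from the top, because $\dot x^2/2\alpha=D+qU$.

The kick is governed by the real function
\be\label{A}
A(\kappa)=\int_{-\infty}^{\infty}\frac{2\,e^{i\kappa f(y)}}{\cosh^2y}\,dy,\qquad f(y)=y-2\tanh y .
\ee
It is analytic and $A(0)=4$, so its zeros are isolated. The stationary points of $f$ are $y=\pm\ln(1+\sqrt2)$. There $2/\cosh^2y=1$, $f''=\pm\sqrt2$ and $f=\mp c_0$, with $c_0=\sqrt2-\ln(1+\sqrt2)$. The method of stationary phase gives
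\be\label{Aas}
A(\kappa)=2^{5/4}\sqrt{\pi/\kappa}\,\cos(c_0\kappa-\pi/4)+O(\kappa^{-3/2}),\qquad\kappa\to\infty .
\ee
These two points are the nodes of the wave, where the jumps described in \cite{AP} take place. The cosine expresses the interference of the two jumps.

We assume that for a finite set $\N$ of indices and a small number $h$,
\be\label{H1}
\begin{gathered}
\nu/K\le E_0\le K\nu,\qquad\kappa\ge1/K,\qquad\sum_nw_n\le K\nu,\\
\nu\le\nu_n\le K\nu\quad\text{and}\quad|A(\kappa_n)|\ge\frac1{K\sqrt\kappa}\qquad(n\in\N),
\end{gathered}
\ee
\be\label{H2}
\eta\sqrt\kappa\,\ln(2+\kappa)\le h^4,\qquad\sum_{n\notin\N}w_n\le\frac{h\nu}{\sqrt\kappa}.
\ee
Constants in $O(\cdot)$ depend only on $K$, and $h$ is taken small in terms of them. In particular $\eta$, $a$ and $|\beta|/\nu=\eta/\kappa$ are $O(h^4)$.

Put $q_*=h/\sqrt\kappa$. We call the region $q\le q_*$ around a top a \emph{cap}, and a maximal time interval spent in a cap a \emph{stay}.

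\medskip
\noindent\textbf{Lemma 1.} \emph{Let $|D|\le\nu a/h$ at the beginning of a stay. Then $\int q\,dt=O(q_*/\omega)$ over the stay. Either the orbit leaves the cap with nonzero velocity, or it stays forever and $q\to0$ exponentially. Moreover, there is a constant $C_1$ with the following properties.}

\emph{(i) If the stay is longer than $T_1=[2+2\sqrt2\ln(1/a)]/\omega$, then $|D|\le C_1h\nu a$ throughout it.}

\emph{(ii) An orbit entering with $D>C_1h\nu a$ passes over the top. An orbit entering with $D<-C_1h\nu a$ is turned back.}

\medskip
\noindent\emph{Proof.} As long as $|D|\le E_0/4$, we have $U=E_0-D+O(|\beta|)\in[E_0/2,2E_0]$. In the cap, therefore,
$$\ddot q=(1-q)\dot x^2+\alpha Uq(2-q)\ge k^2q,\qquad k=\omega/\sqrt2 .$$
By the maximum principle, on any interval $[t',t'']$ of the stay,
\be\label{max}
q(t)\le q_*\big(e^{-k(t-t')}+e^{-k(t''-t)}\big).
\ee
Thus $\int q\,dt=O(q_*/\omega)$. By (\ref{P2}), $D$ varies by $O(\eta\nu q_*)=O(h\nu a)$, so the bound $|D|\le E_0/4$ is never lost. The alternative in the lemma follows from the convexity of $q$ and from (\ref{max}) with $t''\to\infty$.

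If $t''-t'\ge T_1$, then $q\le2aq_*$ on an interval of length $2/\omega$ in the middle of $[t',t'']$. There the distance to the top is $O(\sqrt{aq_*})$, so $\dot x=O(\omega\sqrt{aq_*})$ at some instant. At that instant $D=\dot x^2/2\alpha-qU=O(\nu aq_*)$. This proves (i).

In case (ii), $D$ keeps its sign and stays away from zero. If $D>0$, the speed is bounded from below. If $D<0$, then $q\ge|D|/U$ is bounded from below, so the orbit can neither reach the top nor stay forever. $\square$

\medskip
Define $L>0$ by $2/\cosh^2L=q_*$. Then $L=O(\ln(1/h)+\ln(2+\kappa))$, and (\ref{H2}) gives
\be\label{L}
\kappa aL=\eta\sqrt\kappa\,L=O(h^2).
\ee
We also use the phase variable $\theta(t)=\int_0^t(1-q)\,dt'$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let an orbit leave a cap at time $t_-$ with $|D|\le\nu a$. Then it moves monotonically, crosses the bottom at a time $t_0$, and enters the adjacent cap at a time $t_+$. On $[t_-,t_+]$ we have $D=O(\nu a)$ and $\int q\,dt=O(1/\omega)$, and $t_+-t_-=O(L/\omega)$. For $n\in\N$,}
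\be\label{kick}
\beta\int_{t_-}^{t_+}q\,\zeta_n\,dt=\frac\beta\omega A(\kappa_n)\,\zeta_n(t_0)+O(ha).
\ee
\emph{The indices $n\notin\N$ contribute $O(h\nu a)$ to the change of $F$.}

\medskip
\noindent\emph{Proof.} By symmetry we may suppose that $x$ increases in $(-\pi,\pi)$. Put $\sin(x/2)=\tanh y$. Then $q=2/\cosh^2y$, $f'(y)=1-q$ and $\dot x=\sqrt{2q}\,\dot y$. The energy relation becomes
$$\dot y^2=\omega^2(1+\rho),\qquad\rho=(U-E_0+D/q)/E_0 .$$
Let $[-L,y_1]$, with $y_1\le L$, be a range on which $|D|\le\nu a/h$. On this range
\be\label{rho}
|\rho|=O\Big(\frac a{hq}+\frac\eta\kappa\Big)=O(h^2).
\ee
Hence the velocity does not vanish, and $dt=\omega^{-1}(1+O(\rho))\,dy$. This gives the bounds on the duration and on $\int q\,dt$. The contribution of $n\notin\N$ to the change of $F$ is $O(\eta h\nu/\sqrt\kappa)=O(h\nu a)$.

Let $n\in\N$ and $y_2=\min(y_1,0)$. Define $\delta_n(y)$ by
$$\nu_n[\theta(y)-\theta(y_2)]=\kappa_n[f(y)-f(y_2)]+\delta_n(y).$$
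We have $|y-y_2|\le|y|$ and $\int_0^{|y|}dy'/q(y')\le1/q(y)$. Therefore (\ref{rho}) gives
\be\label{del}
\delta_n'=O\Big(\frac{\kappa a}{hq}+\eta\Big),\qquad
\delta_n=O\Big(\frac{\kappa a}{hq}+\eta|y|\Big).
\ee
By (\ref{P2}), the product $\zeta_ne^{-i\nu_n\theta}$ changes by $O(\eta|y|)$ between $y_2$ and $y$. Consequently
\be\label{int}
\beta\int q\zeta_n\,dt=\frac\beta\omega\Big[\zeta_n(y_2)e^{-i\kappa_nf(y_2)}\int_{-L}^{y_1}q\,e^{i\delta_n}e^{i\kappa_nf}dy+R\Big].
\ee
Here, by (\ref{H2}), (\ref{L}) and (\ref{rho}),
$$R=O\Big(\int_{-L}^{y_1}q\,(\eta|y|+|\rho|)\,dy\Big)=O(\eta+aL/h)=O(h/\sqrt\kappa).$$

Next we use van der Corput's lemma \cite{Stein}. It states that the integral of $e^{i\kappa f}$ over an interval is $O(\kappa^{-1})$ if $f'$ is monotone and bounded away from zero, and is $O(\kappa^{-1/2})$ if $f''$ is bounded away from zero. The first case applies on each half-line for $|y|\le1/2$ and for $|y|\ge2$. The second applies for $1/2\le|y|\le2$. Thus $e^{i\kappa_nf}$ has a primitive that is $O(\kappa^{-1/2})$ on the whole line. Integration by parts then gives, for any smooth $g$ on any interval,
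\be\label{vdc}
\int g\,e^{i\kappa_nf}dy=O\Big(\kappa^{-1/2}\Big[\sup|g|+\int|g'|\,dy\Big]\Big).
\ee
Take $g=q(e^{i\delta_n}-1)$. By (\ref{del}) and $|q'|\le2q$, the square bracket is $O(\kappa aL/h+\eta)=O(h)$. Hence $e^{i\delta_n}$ may be replaced by $1$ in (\ref{int}), at the cost of $O(h/\sqrt\kappa)$.

Taking $g=q$ in (\ref{vdc}) now shows that (\ref{int}) is $O(a)$. Summing with the weights $w_n$, we get $D=O(\nu a)$ at $y_1$. For small $h$ this is strictly better than the assumed bound $\nu a/h$. By continuity the range extends to $y_1=L$, and then $y_2=0$. Extending the integral to the whole line costs $O(q_*)=O(h/\sqrt\kappa)$, and (\ref{kick}) follows. $\square$

\medskip
All crossings of the boundaries of the caps and of the bottoms occur with nonzero velocity. Their times therefore depend continuously on the initial data.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let a continuous family of orbits, labeled by $p$ in a closed interval $J'$, make a passage as in Lemma 2. Suppose that at the two ends of $J'$ the values $D(t_+)$ have opposite signs and exceed $C_1h\nu a$ in modulus. Then for either direction $e$ there are an end $p_1$ of $J'$ and a point $p_\infty\in J'$ with the following properties. The orbit $p_\infty$ stays in the next cap forever. All orbits between $p_\infty$ and $p_1$, including $p_1$, leave this cap in the direction $e$. The duration of their stay is continuous in $p$, is at most $T_1$ at $p_1$, and tends to infinity as $p\to p_\infty$.}

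\medskip
\noindent\emph{Proof.} The sets of orbits leaving to the left and to the right are disjoint and open in $J'$. By Lemma 1(ii), each contains one end of $J'$. Take the component containing the end $p_1$ that corresponds to $e$. Its other end $p_\infty$ belongs to neither set, so that orbit stays forever. The remaining statements follow from Lemma 1(i) and continuous dependence on $p$. $\square$

\medskip
We return to the quasi-classical equations.

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix $\alpha>0$, $\beta\neq0$, $S>0$ and a small $\varepsilon>0$. Let $N$ be sufficiently large, put $\nu=4\sqrt N$ and $\kappa=\nu/\sqrt{\alpha E}$, and suppose that}
$$\varepsilon\le E/\nu\le S-\varepsilon,\qquad|\cos(c_0\kappa-\pi/4)|\ge\varepsilon .$$
\emph{Then every sequence of directions $e_1,e_2,\dots$ is realized by a solution of (\ref{qc}) with these $N$ and $E$. The topological entropy of the flow on this level, with $x$ taken modulo $2\pi$, is at least $cN^{1/4}/\ln N$, where $c>0$ does not depend on $N$ or $E$.}

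\medskip
As $E$ varies, $\kappa$ runs over an interval of length of order $N^{1/4}$. The condition on the cosine therefore removes only a fraction $O(\varepsilon)$ of the energies.

\medskip
\noindent\emph{Proof.} By (\ref{one}), the relations (\ref{P1}) and (\ref{P2}) hold with a single term of weight $w=\nu$. Take $E_0=E$. Then $\omega$ and $\kappa$ are of order $N^{1/4}$, and $a$ is of order $N^{-3/8}$. By (\ref{Aas}), conditions (\ref{H1}) hold with a fixed $K$. Conditions (\ref{H2}) hold with any fixed $h$ when $N$ is large. While $|D|\le\nu a/h$, Eq.~(\ref{one}) gives $|\zeta|\ge\varepsilon S/2$. The continuous argument $\Phi$ of $\zeta$ then satisfies $\dot\Phi=\nu(1-q)+O(|\beta|)$. Let $\Phi_j(p)$ be its value at the $j$th bottom.

Start at $x=\pi$ with $z=0$, $b=\sqrt N$, $u=Se^{i\phi}$ and a small momentum $p$ of sign $e_1$. Choose $\phi=\phi(p)$ continuously so that the energy is $E$. As $p\to0$ the first stay becomes infinitely long, so $\Phi_1\to\infty$. Hence there is a closed interval $J'_1$ on which the stay exceeds $T_1$ and $\Phi_1$ ranges over $[-\pi/2,\pi/2]$ shifted by a multiple of $2\pi$, with ends going to ends.

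Suppose that an interval $J'_j$ with these properties has been found for the $j$th passage. By Lemmas 1(i) and 2,
$$D(t_+)=-\frac{\beta\nu}\omega A(\kappa)\,|\zeta(t_0)|\sin\Phi_j+O(h\nu a).$$
For small $h$, Lemma 3 applies with $e=e_{j+1}$. On the interval it provides, the duration $T$ of the next stay takes all values from $T_1$ to infinity. For $T\ge T_1$,
$$\Phi_{j+1}-\Phi_j=\nu T\,(1+O(h))+O(\kappa L).$$
Take a subinterval on which $T$ runs from $T_1$ to $T_2=4T_1+CL/\omega$ without leaving this range. Since $\Phi_j$ varies by at most $\pi$, the phase $\Phi_{j+1}$ changes there by more than $3\pi$ if $C$ is large. This subinterval therefore contains the required $J'_{j+1}$.

A common point of the nested intervals $J_j'$ realizes the given sequence. The time between its consecutive passages is at most $T_3=O(N^{-1/4}\ln N)$.

Finally, fix $e_1$ and $J_1'$. Two of the orbits just constructed cannot keep their coordinates within distance $1$ and make different passages. Indeed, when the first of them reaches its next cap, the other must already have crossed the same bottom. We thus obtain $2^{j-1}$ orbits that are separated by a fixed distance within a time $jT_3+\text{const}$. The level is compact, so its topological entropy is at least $(\ln2)/T_3$. $\square$

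\bigskip
\noindent\textbf{II.} The factorization used above ignores the entanglement of the spins with each other and with the field. We now keep it. The state obeys the Schr\"odinger equation, and the coordinate is determined self-consistently, as was done for one atom in \cite{PUA}:
\be\label{HS}
i|\dot\psi\rangle=\hat V(x)|\psi\rangle,\qquad\dot x=\alpha p,\qquad\dot p=-\langle\psi|\partial_x\hat V|\psi\rangle .
\ee
No statistical assumption is made about $x(t)$.

The number of excitations is conserved. In the sector with $n+1$ excitations, $n\ge0$, put
$$|T_n\rangle=\frac{|0,1,n\rangle+|1,0,n\rangle}{\sqrt2},\qquad
|B_n\rangle=\frac{\sqrt{n+1}\,|0,0,n+1\rangle+\sqrt n\,|1,1,n-1\rangle}{\sqrt{2n+1}} .$$
The singlet states, the combinations of $|0,0,n+1\rangle$ and $|1,1,n-1\rangle$ orthogonal to $|B_n\rangle$, and the vacuum are eigenvectors of (\ref{V}) that do not depend on $x$. They exert no force. On the span of $|T_n\rangle$ and $|B_n\rangle$,
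\be\label{Vn}
\hat V=\frac\beta2(1+\sigma_z)-G_n\cos x\,\sigma_x,\qquad G_n=\sqrt{4n+2}.
\ee
The spin interaction thus acts as a detuning. (Equations (22) of \cite{CT} contain diagonal terms $\Omega C_{0,0,n+1}$ and $\Omega C_{1,1,n-1}$ that would cancel this detuning. They are absent because $\hat S_1^+\hat S_2^-+\hat S_1^-\hat S_2^+$ annihilates $|00\rangle$ and $|11\rangle$.)

Let $r_n$ be the conserved probability of this two-dimensional space. Sectors with $r_n=0$ are omitted. Introduce
$$\nu_n=\sqrt{\beta^2+4G_n^2},\qquad
\Sigma_3=\frac{2G_n\sigma_x+\beta\sigma_z}{\nu_n},\qquad
\Sigma_1=\frac{2G_n\sigma_z-\beta\sigma_x}{\nu_n},$$
and complete $\Sigma_1,\Sigma_3$ to a triple of Pauli matrices. The unit Bloch vector $\mathbf s_n$ of the sector has components $\zeta_n=\langle\Sigma_1+i\Sigma_2\rangle_n$ and $I_n=\langle\Sigma_3\rangle_n$. Here $I_n$ is the population difference of the dressed states at a top.

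With $\gamma_n=4G_n^2/\nu_n$ and $\mu_n=2G_n\beta/\nu_n$, Eq.~(\ref{Vn}) reads
$$\hat V=\tfrac12\big[\beta+(\nu_n-q\gamma_n)\Sigma_3+q\mu_n\Sigma_1\big].$$
The Bloch equations are
\be\label{Bloch}
\dot I_n=\mu_nq\Im\zeta_n,\qquad
\dot\zeta_n=i\nu_n(1-q)\zeta_n+iq\Big(\frac{\beta^2}{\nu_n}\zeta_n-\mu_nI_n\Big).
\ee
Since $\beta^4/\nu_n^2+\mu_n^2=\beta^2$, the last term has modulus at most $|\beta|q$. Put
$$U=\sum_nr_nG_n\langle\sigma_x\rangle_n,\qquad
F=\frac12\sum_nr_n\nu_nI_n=U+\frac\beta2\sum_nr_n\langle\sigma_z\rangle_n .$$
Then (\ref{P1}) and (\ref{P2}) hold with $w_n=r_nG_n$.

We assume that the mean photon number is finite, so that $\sum r_nG_n^2<\infty$. Then $U$ is a bounded functional of the path $x(\cdot)$, and it is Lipschitz on finite time intervals. Picard iteration gives global solutions that depend continuously on the initial momentum.

Let the atoms start at the top $x=\pi$, and put $E_0=F(0)$. If the initial momentum is zero, they remain there and all $I_n$ are constant. We call the set of all configurations of unit vectors $\{\mathbf s_n\}$ with
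\be\label{shell}
\frac12\sum_nr_n\nu_nI_n=E_0
\ee
the \emph{energy shell}.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every $K\ge2$ and $\varepsilon>0$ there are $h>0$ and $C$ with the following property. Let the initial state satisfy (\ref{H1}) and (\ref{H2}). Suppose that $|I_n(0)|\le1-1/K$ for $n\in\N$, and that the frequencies $\nu_n$, $n\in\N$, are linearly independent over the rationals.}

\emph{Prescribe any directions $e_1,e_2,\dots$, any configurations $\{\mathbf s^{(1)}_n\},\{\mathbf s^{(2)}_n\},\dots$ on the energy shell, and any $p_0>0$. Then there is an initial momentum $p$ with $0<|p|<p_0$ for which the solution of (\ref{HS}) makes its $j$th passage in the direction $e_j$ for every $j$, and there are times $t_1<t_2<\dots$ such that}
\be\label{visit}
|\mathbf s_n(t_l)-\mathbf s_n^{(l)}|<\varepsilon\qquad\text{for all }n\in\N\text{ and all }l .
\ee
\emph{At most $C/a$ passages occur between $t_l$ and $t_{l+1}$.}

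\medskip
The initial state of the spins and the field is the same for all these programs. Only the single number $p$ is adjusted. The constants $h$ and $C$ do not depend on the number of sectors in $\N$.

\medskip
\noindent\emph{Proof.} Constants may now depend on $\varepsilon$ as well. We may suppose that $\alpha p_0^2/2\le\min(|\beta|,\nu a)$. Choose $\vartheta\in(0,1)$ with $3\vartheta+\sqrt{6\vartheta}<\varepsilon$, and put $\varepsilon_1=\vartheta/K$. Since $r_n\nu_n\le2w_n+|\beta|r_n$, conditions (\ref{H1}) and (\ref{H2}) give
\be\label{weights}
\sum_{n\notin\N}r_n\nu_n=O(h\nu),\qquad \nu/K\le\sum_{n\in\N}r_n\nu_n\le K\nu .
\ee

On an orbit that stays in a cap forever, $q$ is integrable. By (\ref{Bloch}), the limits
$$I_n^\infty=\lim_{t\to\infty}I_n,\qquad c_n=\lim_{t\to\infty}\zeta_ne^{-i\nu_n\theta}$$
exist, and $|c_n|^2+(I_n^\infty)^2=1$.

Let $J$ be an open interval of initial momenta with an end $p_\infty$. We call the pair $(p_\infty,J)$ \emph{admissible of rank $j$} if the following conditions hold:
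\begin{itemize}
\item The orbits of $J\cup\{p_\infty\}$ make their first $j$ passages as in Lemma 2, in the directions $e_1,\dots,e_j$.
\item The orbit $p_\infty$ then stays in the cap forever, with $|I_n^\infty|\le1-\varepsilon_1/2$ for $n\in\N$.
\item The orbits of $J$ leave this cap in the direction $e_{j+1}$.
\end{itemize}
The interval $J$ may be shortened at will, provided the end $p_\infty$ is kept. The point $p_\infty=0$ and the interval between $0$ and $e_1p_0$ form an admissible pair of rank $0$.

\smallskip
\emph{One step.} Let $\{I_n^*\}$ satisfy (\ref{shell}), with $|I_n^*|\le1$ for all $n$ and $|I_n^*|\le1-\varepsilon_1$ for $n\in\N$. Put $\lambda=a\sqrt{\varepsilon_1/2}/(4K)$. From an admissible pair of rank $j$ we construct one of rank $j+1$, whose closed interval lies in $J$ and whose limits are
\be\label{step}
I_n^{\rm new}=(1-\lambda)I_n^\infty+\lambda I_n^*+O(\sqrt h\,\lambda),\qquad n\in\N .
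\ee

Choose a time so late that, on the orbit $p_\infty$, the quantities $I_n$ and $\zeta_ne^{-i\nu_n\theta}$, $n\in\N$, are within $ha$ of their limits. Shorten $J$ so that at this time all its orbits are still in the cap, have stayed there longer than $T_1$, and have these quantities within $2ha$ of the same limits. By (\ref{Bloch}) and Lemma 1, they change by $O(\eta q_*)=O(ha)$ during the rest of the stay. By Lemma 2, they change by $O(\eta)$ on the way down to the bottom. For the next passage we therefore have
\be\label{in}
D(t_-)=O(h\nu a),\qquad I_n(t_-)=I_n^\infty+O(ha),\qquad
\zeta_n(t_0)=c_ne^{i\nu_n\theta(t_0)}+O(h).
\ee
The number $\theta(t_0)$ depends continuously on $p\in J$. It tends to infinity as $p\to p_\infty$, because $t_0\to\infty$ while $\int_0^{t_0}q\,dt$ remains bounded.

Put $m_n=(\beta/\omega)A(\kappa_n)|c_n|$. By (\ref{vdc}), $m_n=O(a)$. By (\ref{H1}) and $|c_n|^2\ge\varepsilon_1/2$, we have $|m_n|\ge4\lambda$. Hence there are angles $\varphi_n$ with
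$$m_n\sin\varphi_n=\lambda(I_n^*-I_n^\infty),\qquad m_n\cos\varphi_n\ge\frac{\sqrt3}2|m_n| .$$
Define
$$g_n(\tau)=m_n\sin(\varphi_n+\nu_n\tau),\qquad|\tau|\le\tau_0=\sqrt h/\nu .$$
For small $h$, all these functions increase, with $g_n'\ge2\lambda\nu$.

By Kronecker's theorem \cite{HW}, a linear flow on a torus with rationally independent frequencies comes arbitrarily close to every point at arbitrarily late times. So there is an arbitrarily large $\theta^*$ such that $\arg c_n+\nu_n\theta^*$ is within $h$ of $\varphi_n$, modulo $2\pi$, for all $n\in\N$. By continuity, $J$ contains a closed interval $J'$ on which $\tau=\theta(t_0)-\theta^*$ ranges over $[-\tau_0,\tau_0]$, with ends going to ends.

For $n\in\N$ we have $\mu_n/\beta=1+O(h)$. Equations (\ref{kick}), (\ref{Bloch}) and (\ref{in}) thus give, on $J'$,
\be\label{out}
I_n(t_+)=I_n^\infty+g_n(\tau)+O(ha),\qquad
D(t_+)=-\frac12\sum_{n\in\N}r_n\nu_ng_n(\tau)+O(h\nu a).
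\ee
The numbers $I_n^*$ satisfy (\ref{shell}) exactly. The numbers $I_n^\infty$ satisfy it up to $O(|\beta|+h\nu a)$, by Lemma 1(i). With (\ref{weights}) this gives
$$\sum_{n\in\N}r_n\nu_ng_n(0)=\lambda\sum_{n\in\N}r_n\nu_n(I_n^*-I_n^\infty)=O(h\nu a).$$
Using $g_n'\ge2\lambda\nu$ and (\ref{weights}) again, we obtain
$$\mp D(t_+)\ge\frac{\sqrt h\,\nu\lambda}K-O(h\nu a)\qquad\text{at }\tau=\pm\tau_0 .$$
Since $\lambda/a$ is a fixed positive constant, the right side exceeds $C_1h\nu a$ for small $h$. Lemma 3 with $e=e_{j+2}$ now provides the new pair.

We have $g_n(\tau)=g_n(0)+O(\sqrt h\,a)$, and $I_n$ changes by $O(ha)$ during the final stay. Hence (\ref{step}) follows from (\ref{out}). Take $h$ so small that the error in (\ref{step}) is at most $\lambda\varepsilon_1/2$. Then
$$|I_n^{\rm new}|\le(1-\lambda)(1-\varepsilon_1/2)+\lambda(1-\varepsilon_1)+\lambda\varepsilon_1/2=1-\varepsilon_1/2 ,$$
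so the new pair is admissible.

\smallskip
\emph{Reaching a target.} For the $l$th configuration put
$$I_n^*=(1-\vartheta)I_n^{(l)}+\vartheta I_n(0).$$
These numbers satisfy the requirements of the step. By (\ref{step}),
$$|I_n^{\rm new}-I_n^*|\le(1-\lambda)|I_n^\infty-I_n^*|+\lambda\varepsilon_1/2 .$$
After $\lceil\lambda^{-1}\ln(4/\varepsilon_1)\rceil=O(1/a)$ steps, therefore, $|I_n^\infty-I_n^*|\le\varepsilon_1$ for all $n\in\N$. It follows that
$$|I_n^\infty-I_n^{(l)}|\le3\vartheta,\qquad\big||c_n|-|\zeta_n^{(l)}|\big|\le\sqrt{6\vartheta}.$$
On the orbit $p_\infty$, we have $\theta\to\infty$ and $\zeta_n-c_ne^{i\nu_n\theta}\to0$. Kronecker's theorem gives an arbitrarily late time $t_l$ at which the phases also agree closely enough for (\ref{visit}) to hold. Shorten $J$ so that all its orbits are still in the cap at $t_l$ and satisfy (\ref{visit}). Then pass to the next target.

The closure of each interval constructed lies in the preceding interval. The intervals therefore have a common point $p$, and its orbit has all the stated properties. $\square$

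\medskip
By Lemmas 1 and 2, one passage changes $I_n$ by $O(a)$. Along orbits of this kind, the order $1/a$ of the number of passages therefore cannot be improved.

We now show that the assumptions hold for an ordinary initial state. Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, and let $P_+$ and $P_-$ be the probabilities of $|{+}{+}\rangle$ and $|{-}{-}\rangle$ in the initial state $\sum C_{ij}|ij\rangle$ of the spins.

\medskip
\noindent\textbf{Corollary.} \emph{Let $\alpha>0$ be arbitrary, and let $\beta^2>0$ be rational or transcendental. Let the initial state be the product of a spin state with $P_+>P_->0$ and a coherent state of real amplitude $\sqrt{\bar n}$. For every $\varepsilon>0$, the conclusion of Theorem 2 holds for all sufficiently large $\bar n$ such that}
$$|\cos(c_0\bar\kappa-\pi/4)|\ge\varepsilon,\qquad
\bar\kappa=\Big(\frac8{\alpha(P_+-P_-)}\Big)^{1/2}\bar n^{1/4}.$$
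\emph{The total probability $\sum_{n\notin\N}r_n$ of the omitted sectors tends to zero as $\bar n\to\infty$.}

\medskip
\noindent\emph{Proof.} Let $W_n$ be the amplitudes of the coherent state, and consider the window $|n-\bar n|\le\bar n^{0.55}$. The sums of $r_n$ and of $r_n\nu_n$ outside the window decrease faster than any power of $\bar n$. The amplitudes of $|T_n\rangle$ and $|B_n\rangle$ are
$$W_n\frac{C_{01}+C_{10}}{\sqrt2},\qquad
W_n\frac{\sqrt{\bar n}\,C_{00}+nC_{11}/\sqrt{\bar n}}{\sqrt{2n+1}} .$$
In the window, with relative errors $O(\bar n^{-0.45})$, this gives
$$r_n\simeq W_n^2(P_++P_-),\qquad I_n(0)\simeq\frac{P_+-P_-}{P_++P_-},\qquad\nu_n\simeq4\sqrt{\bar n}.$$
With the same relative error, $E_0\simeq2\sqrt{\bar n}\,(P_+-P_-)$.

Let $\nu$ be the smallest $\nu_n$ in the window. Then $\kappa_n=\bar\kappa+O(\bar n^{-0.2})$. By (\ref{Aas}), conditions (\ref{H1}) and the bound on $I_n(0)$ hold with a $K$ independent of $\bar n$. Also $\eta\sqrt\kappa\ln(2+\kappa)=O(\bar n^{-1/8}\ln\bar n)\to0$.

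It remains to choose $\N$. Recall that $\nu_n^2=\beta^2+16n+8$. If $\beta^2$ is transcendental, these are pairwise nonassociate irreducible elements of the polynomial ring $\mathbb Q[\beta^2]$. Their square roots are then linearly independent, and we take $\N$ to be the whole window.

If $\beta^2$ is rational with denominator $M$, write $M\nu_n=k_n\sqrt{d_n}$, where $k_n$ is an integer and $d_n$ is squarefree. Square roots of distinct squarefree integers are rationally independent \cite{Bes}. We take $\N$ to consist of those $n$ whose $d_n$ occurs only once in the window.

The number $M\nu_n$ varies by $O(\bar n^{0.05})$ over the window. A repeated value $d$ therefore satisfies $d=O(\bar n^{0.1})$, and it occurs $O(\bar n^{0.05})$ times. Thus $O(\bar n^{0.15})$ sectors are removed, each with $r_n=O(\bar n^{-1/2})$. Their contribution to $\sum w_n$ is $O(\nu\bar n^{-0.35})$. This is much smaller than $\nu/\sqrt\kappa$, which is of order $\nu\bar n^{-1/8}$. Hence (\ref{H2}) holds with any fixed $h$ when $\bar n$ is large. $\square$

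\medskip
The corollary includes the values $\alpha=0.01$, $\beta=0.5$ used in \cite{CT}. Initially all relevant $I_n$ are nearly equal. The shell, however, contains configurations in which $I_n=+1$ for some $n$ and $I_n=-1$ for the others, apart from one sector that adjusts the energy. The motion of the atoms can thus correlate the dressed state with the number of excitations in any pattern of the right energy.

A strong field is not necessary if the spin coupling is weak. Let only finitely many $r_n$ be nonzero. Suppose that at $\beta=0$ we have $E_0>0$, $|I_n(0)|<1$ and $A(2G_n/\sqrt{\alpha E_0})\neq0$ for these $n$. The last condition excludes only isolated values of $E_0$. Then (\ref{H1}) holds with a fixed $K$ as $\beta\to0$, while $\eta\to0$. Theorem 2 therefore applies for all sufficiently small transcendental $\beta$. At $\beta=0$, by (\ref{Bloch}), every $I_n$ is an exact integral of motion.

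The proof of Theorem 2 did not use the particular values of $G_n$. With $G_n=\sqrt{n+1}$ and $-\beta$ equal to the detuning, the theorem also holds for the one-atom equations of \cite{PUA}.

\section{Conclusion}

We have studied two interacting spins moving in a resonator at zero detuning. The chaos observed numerically in \cite{CT} is a proved property of the quasi-classical equations for every $\alpha>0$ and $\beta\ne0$ in a strong field. Its topological entropy is at least of order $N^{1/4}/\ln N$.

When the spins and the field are quantum, the instability extends over the whole energy shell. Under the assumptions of Theorem 2, every neighborhood of zero contains momenta that carry the Bloch vectors through any prescribed sequence of configurations, up to the tolerance $\varepsilon$. Every finite part of such a program is performed on an open set of momenta. No finite accuracy in preparing the atoms at rest can therefore confine the later state to a smaller part of the shell. This gives a precise form to the obstacle to control suggested in \cite{CT}. It requires no random process, and the state on each orbit remains pure.

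The results have definite limits. The center of mass is classical and losses are neglected. The thresholds in $N$ and $\bar n$ have not been evaluated, so the particular trajectory computed in \cite{CT} is not covered. Theorem 2 does not prescribe the phases between different sectors, and it does not bound the waiting times at the tops. We have not shown that the orbits performing infinite programs have positive measure. How fast a typical orbit diffuses, and how much of the diffusion survives quantization of the motion, remain open.

\end{document}
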